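\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem*{Definition}{Definition}

\def\core{\operatorname{core}}
\def\height{\operatorname{ht}}
\def\depth{\operatorname{depth}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Proj{\operatorname{Proj}}
\def\adj{\operatorname{adj}}
\def\sat{\mathrm{sat}}
\def\mm{{\mathfrak m}}
\def\bb{{\mathfrak b}}
\def\OO{{\mathcal O}}
\def\LL{{\mathcal L}}
\def\RG{{\mathbf R}\Gamma}
\def\one{{\mathbf 1}}

\begin{document}
\title{On the core and the Newton polyhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The {\it core} of an ideal $I$ in a Noetherian ring is the largest ideal that lies in every {\it reduction} of $I$, that is, in every ideal $J\subseteq I$ with $I^{n+1}=JI^n$ for some $n$.

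The notion goes back to Rees and Sally [RS]. Huneke and Swanson [HuS], and later Hyry and Smith [HyS1], related it to Lipman's adjoint ideals [L]. Corso, Polini and Ulrich [CPU] showed that the core is a finite intersection of reductions if $I$ has good residual intersections, and they left open whether this finiteness always holds. In characteristic zero, Huneke and Trung [HuT] found a formula for the core of an equimultiple ideal. Polini and Ulrich [PU] obtained it independently, allowed other ideals subject to depth conditions on the powers, and identified the core with a component of a canonical module.

The core of a monomial ideal is monomial, so one would like to read it off from the exponents of the generators, as Howald [Ho] did for adjoints. Polini, Ulrich and Vitulli [PUV] studied zero-dimensional monomial ideals. They described the core as the largest monomial ideal inside a general reduction, and as an adjoint ideal under a normality assumption. Fouli, Monta\~no, Polini and Ulrich [FMPU] extended the first description to higher dimension under residual conditions. They noted that a combinatorial description is lacking, and they proposed one for lex-segment ideals.

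\begin{Conjecture}\label{conj}
Let $S=k[x_1,\ldots,x_d]$ be a polynomial ring over a field of characteristic zero, and $\mm=(x_1,\ldots,x_d)$. If $L$ is a lex-segment ideal of height $g\ge2$ generated in degree $\delta\ge2$, then
$$\core(L)=L\,\mm^{d(\delta-2)+g-\delta+1}.$$
\end{Conjecture}

One inclusion and a number of special cases are proved in [FMPU]; for $\delta=2$ see also B.~Smith [S]. When $g<d$, the ideal $L$ is neither equimultiple nor Cohen-Macaulay, so the theorems of [HuT] and [PU] do not apply.

We prove Conjecture \ref{conj} over every infinite field (Theorem \ref{lex}). It follows from a formula that gives the core of a monomial ideal in terms of the facets of its Newton polyhedron (Theorem \ref{monomial}). In characteristic zero this formula covers all lex-segment ideals, whatever the degrees of their generators, and all monomial ideals with the properties $G_d$ and $AN^-_{d-2}$. For zero-dimensional ideals it could also be extracted from [PU] and the known local cohomology of semigroup rings. In higher dimension the unbounded facets contribute a new term.

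Our method comes from the one-dimensional argument of [HuT, Theorem 3.2]. There a reduction $(x)$ is moved in a pencil $(x-uy)$, and a Vandermonde determinant recovers all powers of $y/x$. In characteristic zero these powers generate the blowup. We apply this argument to the \v Cech class of $1/a_1\cdots a_d$, where $(a_1,\ldots,a_d)$ is a reduction, and find that such classes generate a top cohomology module of the blowup. This leads to the formula
$$\core(I)=I\cap\big(\omega_d:\omega_{d-1}^{\sat}\big)$$
in a $d$-dimensional Gorenstein ring, where the ideals $\omega_n$ are the components of the canonical module of the Rees algebra (Theorem \ref{main}). The residual hypothesis that we need depends only on the saturation of $I$. The use of these classes and of the Koszul complex on a blowup is taken from [LT], [L] and [HyS1]. The use of a primitive element in positive characteristic follows [FPU].

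We have no formula for monomial ideals without residual hypotheses, and two examples in three variables show that the core behaves differently there. For an ideal generated in one degree it can be smaller than the graded core studied in [HyS2] (Example \ref{graded}). It can also fail to be a finite intersection of reductions (Example \ref{infinite}), which answers the question left open in [CPU].

Section 1 contains the general formula. Section 2 translates it for monomial ideals and gives the two examples. Section 3 treats lex-segment ideals.

\section{Core of ideals in Gorenstein local rings}

In this section $(R,\mm)$ is a Gorenstein local ring of dimension $d\ge2$ with infinite residue field $k$, and $I$ is a proper ideal of positive height. We write $I^{\sat}=I:\mm^\infty$ and $F(I)=R[It]\otimes_Rk$, and we denote Matlis duals by $(-)^\vee$. Put $X=\Proj R[It]$ and $\LL=I\OO_X=\OO_X(1)$. Let $U\subset X$ be the complement of the closed fiber. The pair $(U,\LL|_U)$ depends only on $I^{\sat}$.

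A {\it reduction system} is a sequence $a=(a_1,\ldots,a_d)$ that generates a reduction of $I$, or equivalently, a sequence in $I$ that generates the sheaf $\LL$. Every reduction contains such a sequence, because $k$ is infinite and $\dim F(I)\le d$. The affine open sets $D_+(a_it)$ cover $X$. Hence the module
$$N:=H^{d-1}(X,\LL^{-d})$$
consists of the \v Cech classes
$$\Big[\frac{f}{a_1^{n_1+1}\cdots a_d^{n_d+1}}\Big],\qquad f\in I^{n_1+\cdots+n_d}.$$
Put $\eta(a)=[1/a_1\cdots a_d]$. Let $N_0\subseteq N$ be the submodule generated by the classes $\eta(a)$ of all reduction systems. The first lemma is the pencil argument of Huneke and Trung in this setting.

\begin{Lemma}\label{pencil}
Let $a$ be a reduction system, $y_1,\ldots,y_d\in I$ and $n_1,\ldots,n_d\ge0$. Then
$$\Big[\frac{y_1^{n_1}\cdots y_d^{n_d}}{a_1^{n_1+1}\cdots a_d^{n_d+1}}\Big]\in N_0.$$
\end{Lemma}

\begin{proof}
Let $u=(u_1,\ldots,u_d)$ be indeterminates. The common zero locus of the sections $a_i-u_iy_i$ on $X\otimes_RR[u]$ has closed image in $\operatorname{Spec}R[u]$, and this image misses the point $(\mm,u)$. So there is $h\in R[u]$, with $h(0)$ a unit, such that these sections have no common zero over $A=R[u]_h$.

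Since $X$ is covered by $d$ affine open sets, the formation of $H^{d-1}(X,\LL^{-d})$ commutes with arbitrary base change. Therefore
$$\eta=\Big[\frac1{(a_1-u_1y_1)\cdots(a_d-u_dy_d)}\Big]$$
is an element of $N\otimes_RA$. Write its image in $(N/N_0)\otimes_RA$ as $p(u)/h^s$, where $p$ is a polynomial with coefficients in $N/N_0$. If $\alpha\in R^d$ and $h(\alpha)$ is a unit, then the elements $a_i-\alpha_iy_i$ form a reduction system, and $\eta$ specializes to its class. Thus $p(\alpha)=0$.

As $k$ is infinite and $h\notin\mm R[u]$, there are arbitrarily large finite sets $\Lambda_1,\ldots,\Lambda_d\subset R$, each with pairwise distinct residue classes, such that $h$ takes unit values on $\Lambda_1\times\cdots\times\Lambda_d$. The Vandermonde determinant of each $\Lambda_i$ is a unit. Treating one variable at a time, we get $p=0$.

Now pass from $A$ to $R[u]/(u)^m$ with $m>n_1+\cdots+n_d$. Over this ring $a_i-u_iy_i$ and $a_i$ define the same open set, and there
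$$\frac1{a_i-u_iy_i}=\sum_{n\ge0}u_i^n\frac{y_i^n}{a_i^{n+1}}.$$
The class in the statement is the coefficient of $u_1^{n_1}\cdots u_d^{n_d}$ in $\eta$. Hence it vanishes in $N/N_0$.
\end{proof}

We shall work under the following assumption.
\begin{itemize}
\item[(C)] Either $\operatorname{char}k=0$, or $F(I)$ is geometrically integral over $k$.
\end{itemize}
The second alternative holds when $R$ is a polynomial ring localized at the origin and $I$ is generated by forms of one degree, for then $F(I)$ is the subalgebra generated by these forms.

\begin{Proposition}\label{span}
If {\rm (C)} holds, then $N_0=N$.
\end{Proposition}

\begin{proof}
In characteristic zero, $I^n$ is generated by $n$-th powers of elements of $I$. So $I^{n_1+\cdots+n_d}$ is generated by the products $y_1^{n_1}\cdots y_d^{n_d}$, and Lemma \ref{pencil} applies.

Suppose that $F=F(I)$ is geometrically integral. We claim that there are a reduction system $a$ and an element $y\in I$ such that the $k[\bar a]$-module $F/k[\bar a,\bar y]$ has dimension less than $d$, where bars denote images in $F_1$. This is trivial if $\dim F<d$. Otherwise $d$ general linear forms are both a system of parameters of $F$ and a separating transcendence basis of its quotient field, and a further general linear form is a primitive element.

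Put $B=R[a_1t,\ldots,a_dt,yt]$ and $M=R[It]/B$. These are finite graded modules over $R[T_1,\ldots,T_d]$, where $T_i$ acts as $a_it$. By the claim,
$$H^d_{(T)}(M)\otimes_Rk=H^d_{(T)}(F/k[\bar a,\bar y])=0.$$
The graded components of $H^d_{(T)}(M)$ are finite $R$-modules, so they vanish by Nakayama's lemma. Hence $H^d_{(T)}(B)_{-d}$ maps onto $H^d_{(T)}(R[It])_{-d}=N$.

It follows that $N$ is generated by the classes $[y^ma^\beta/(a_1\cdots a_d)^{n+1}]$ with $m+|\beta|=nd$. Such a class is zero if some $\beta_i>n$. Otherwise it is the class of Lemma \ref{pencil} with $y_i=y$ and $n_i=n-\beta_i$.
\end{proof}

Next we describe the dual of the image of $N$ on $U$. For $n\ge0$ put
$$C_n=\RG(X,\LL^{-n}),\qquad \omega_n=\Hom_{D(R)}(C_n,R),$$
where $D(R)$ is the derived category. By Grothendieck duality, $\omega_n=H^0(X,\omega_X\otimes\LL^n)$. For $n\ge1$ this is the $n$-th component of the canonical module of $R[It]$. The inclusion $\OO_X\subseteq\LL^{-n}$ gives a morphism $R\to C_n$, hence a map $\omega_n\to R$. For $x\in I$ let $\rho_x$ be the composite
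$$N\longrightarrow H^{d-1}(U,\LL^{-d})\overset{x}\longrightarrow H^{d-1}(U,\LL^{1-d}).$$

\begin{Lemma}\label{dual}
The maps $\omega_n\to R$ are injective, and their images satisfy $I\omega_n\subseteq\omega_{n+1}$. For $x\in I$ we have $\rho_x=0$ if and only if $x\,\omega_{d-1}^{\sat}\subseteq\omega_d$.
\end{Lemma}

\begin{proof}
The fiber of $X$ over a prime $P\supseteq I$ has dimension less than $\height P$. So the cone $G$ of $R\to C_n$ has cohomology only in degrees $i\ge0$, and $H^i(G)$ is supported in height at least $i+1$. Thus $\Ext^j_R(H^i(G),R)=0$ for $j\le i$, which gives $\Ext^j_R(G,R)=0$ for $j\le0$. Therefore $\omega_n\to R$ is injective. The map $\omega_n\to\omega_{n+1}$ induced by $x:\LL^{-n-1}\to\LL^{-n}$ is then multiplication by $x$ inside $R$.

Let $C'_n=\tau_{\le d-2}C_n$ and $D={\mathbf R}\Hom(C'_n,R)$. The same argument shows that $D$ has no cohomology in negative degrees and that $\omega'_n:=H^0(D)$ is an ideal of $R$ containing $\omega_n$. The map $C'_n\to C_n$ is an isomorphism on the punctured spectrum, so $\omega'_n/\omega_n$ has finite length. By local duality,
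$$H^j_\mm(D)=H^{d-j}(C'_n)^\vee=0\qquad(j\le1).$$
Hence $\depth\omega'_n\ge2$, and so $\omega'_n=\omega_n^{\sat}$.

Since $C'_n$ has no cohomology in degrees $d-1$ and $d$, we obtain
$$H^{d-1}(U,\LL^{-n})=H^d_\mm(C'_n)=(\omega_n^{\sat})^\vee.$$
In the exact sequence
$$N\longrightarrow H^{d-1}(U,\LL^{-d})\longrightarrow H^d_\mm(C_d)=\omega_d^\vee$$
the second map is dual to the inclusion $\omega_d\subseteq\omega_d^{\sat}$. So the image of $N$ is $(\omega_d^{\sat}/\omega_d)^\vee$. By naturality, multiplication by $x$ on this image is dual to the map $x:\omega_{d-1}^{\sat}\to\omega_d^{\sat}/\omega_d$. The last assertion follows.
\end{proof}

We now give a condition under which $\rho_x(\eta(a))$ decides whether $x$ lies in $(a)$.

\begin{Definition}
We call $I$ {\it tame} if there is an ideal $H=(b_1,\ldots,b_r)$ with $H^{\sat}=I^{\sat}$ such that the ideals $\bb_i=(b_1,\ldots,b_i)$ and $K_i=\bb_i:b_{i+1}$, for $0\le i<r$, satisfy
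\begin{itemize}
\item[(T1)] $(\bb_iH^n:b_{i+1})\cap H^n=\bb_iH^{n-1}$ for all $n\ge1$;
\item[(T2)] $\depth R/K_i\ge d-i$ if $i\le d-2$.
\end{itemize}
\end{Definition}

Here the zero module has infinite depth. Every $\mm$-primary ideal is tame, with $H=(1)$.

To obtain more examples, recall two conditions from [AN] and [U]. The ideal $I$ satisfies $G_d$ if $I_P$ is generated by $\height P$ elements for every nonmaximal prime $P\supseteq I$. It satisfies $AN^-_s$ if $R/(\bb:I)$ is Cohen-Macaulay whenever $\bb\subsetneq I$ is generated by $i\le s$ elements, $\height(\bb:I)\ge i$ and $\height(I+(\bb:I))>i$. The next lemma uses the standard arguments of [U, Section 1].

\begin{Lemma}\label{AN}
If $I$ satisfies $G_d$ and $AN^-_{d-2}$, then $I$ is tame.
\end{Lemma}

\begin{proof}
By $G_d$ there are $b_1,\ldots,b_d\in I$ such that the ideals $K'_i=\bb_i:I$ satisfy $\height K'_i\ge i$ for $i\le d$ and $\height(I+K'_i)>i$ for $i<d$; see [AN] or [U, Section 1]. In particular $H=\bb_d$ has the same saturation as $I$.

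Let $i<d$, and assume inductively that $\depth R/\bb_i\ge d-i$. Then the associated primes of $\bb_i$ have height at most $i$, and they include those of $K'_i$. None of them contains $I+K'_i$, so $K'_i\cap I=\bb_i$. An associated prime of $K'_i$ contains neither $I$ nor $K'_{i+1}$. Since $IK'_{i+1}\subseteq\bb_{i+1}$, it does not contain $b_{i+1}$. Therefore $K_i=K'_i$. If $i\le d-2$, then $R/K_i$ is zero or Cohen-Macaulay of dimension $d-i$, and the exact sequence
$$0\to R/K_i\to R/\bb_i\to R/\bb_{i+1}\to0$$
continues the induction. This proves (T2).

We have also shown that $(\bb_i:b_{i+1})\cap H=\bb_i$ for all $i<d$, which says that $b_1,\ldots,b_d$ is a d-sequence. For such a sequence $\bb_i\cap H^n=\bb_iH^{n-1}$ for all $n\ge1$ [Hu]. These two equalities give (T1).
\end{proof}

We need one observation on Koszul complexes. Suppose that sections $a_1,\ldots,a_m$ generate an invertible sheaf $\LL$ on some scheme. Their Koszul complex is exact and breaks into sequences
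$$0\to Z_i\to(\LL^{1-i})^{\oplus\binom mi}\to Z_{i-1}\to0,$$
with $Z_0=\LL$, $Z_{m-1}\cong\LL^{1-m}$ and $Z_m=0$. The connecting maps $\partial_i:H^{i-1}(Z_{i-1})\to H^i(Z_i)$ satisfy
\begin{equation}\label{koszul}
\ker\partial_1=\sum_ja_jH^0(\OO),\qquad \ker\partial_{i+1}=0\ \text{ if }\ H^i(\LL^{-i})=0.
\end{equation}

\begin{Lemma}\label{vanishing}
Let $I$ be tame. Then

{\rm (i)} $H^0(U,\OO_U)=R$, and $H^n(U,\LL^{-n})=0$ for $1\le n\le d-2$;

{\rm (ii)} $I_P$ has no proper reduction for any prime $P\ne\mm$.
\end{Lemma}

\begin{proof}
Condition (T1) for $n=1$ gives $K_iH\subseteq\bb_i$. In particular $K_0=0$. Put $M_{i,0}=R/K_i$ and $M_{i,n}=H^n/\bb_iH^{n-1}$ for $n\ge1$. Then $M_i=\bigoplus_nM_{i,n}$ is a quotient ring of $M_0=R[Ht]$. Set $M_i=0$ for $i\ge r$, and let $Y_i=\Proj M_i$. By (T1) and the definition of $K_i$ there are exact sequences
$$0\to M_{i,n-1}\overset{b_{i+1}}\longrightarrow M_{i,n}\to M_{i+1,n}\to0\qquad(n\ge1).$$
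They give exact sequences $0\to\OO_{Y_i}(n-1)\to\OO_{Y_i}(n)\to\OO_{Y_{i+1}}(n)\to0$ for all integers $n$.

The natural map $M_{i,n}\to\RG(Y_i,\OO(n))$ is an isomorphism for $i\ge r$ and for $n\gg0$. If $n\ge1$ and it is an isomorphism for $(i,n)$ and $(i+1,n)$, then it is one for $(i,n-1)$. So it is an isomorphism for all $n\ge0$. With $C_{i,n}=\RG(Y_i,\OO(-n))$ we therefore have $C_{i,0}=M_{i,0}$, and there are exact triangles
$$C_{i,n}\to C_{i,n-1}\to C_{i+1,n-1}\to C_{i,n}[1].$$
Induction on $n$ now yields
\begin{align}
H^j(C_{i,n})&=0\quad\text{for } j\ge n\ge1,\label{v1}\\
H^j_\mm(C_{i,n})&=0\quad\text{for } j<d-i \text{ and } 0\le n\le d-2-i.\label{v2}
\end{align}
The induction for (\ref{v1}) starts with the surjectivity of $M_{i,0}\to M_{i+1,0}$, and that for (\ref{v2}) starts with (T2).

Since $H^{\sat}=I^{\sat}$, we may view $U$ as the complement of the closed fiber of $Y_0$. From $C_{0,0}=R$ and $\depth R\ge2$ we get $H^0(U,\OO_U)=R$. The rest of (i) follows from the exact sequence
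$$H^n(C_{0,n})\to H^n(U,\LL^{-n})\to H^{n+1}_\mm(C_{0,n}).$$

For (ii), let $a_1,\ldots,a_m$ generate a reduction of $I_P=H_P$, and apply (\ref{koszul}) on $Y_0\otimes R_P$. By (\ref{v1}) the maps $\partial_2,\ldots,\partial_m$ are injective. As $Z_m=0$, we get $\partial_1=0$. Hence $H_P\subseteq(a_1,\ldots,a_m)R_P$.
\end{proof}

\begin{Theorem}\label{main}
Assume {\rm (C)}. Then
$$\core(I)\subseteq I\cap\big(\omega_d:\omega_{d-1}^{\sat}\big),$$
and equality holds if $I$ is tame.
\end{Theorem}

\begin{proof}
Let $a$ be a reduction system and $x\in I$. If $x\in(a)$, then $x/a_1\cdots a_d$ is a \v Cech coboundary, so $\rho_x(\eta(a))=0$. Thus, for $x\in\core(I)$, the map $\rho_x$ vanishes on $N_0$. Proposition \ref{span} and Lemma \ref{dual} give the inclusion.

Now let $I$ be tame, and let $x$ lie in the right-hand side, so that $\rho_x=0$. Consider the Koszul complex on $U$ of any reduction system $a$. On $D_+(a_jt)$ it is contracted by exterior multiplication with $1/a_j$ times the $j$-th basis vector. Computing the connecting maps with these contractions gives
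$$\partial_{d-1}\cdots\partial_1(x)=\pm[x/a_1\cdots a_d]=\pm\rho_x(\eta(a))=0.$$
By (\ref{koszul}) and Lemma \ref{vanishing}(i), this forces $x\in(a)$. Hence $x\in\core(I)$.
\end{proof}

Suppose that $R$ is regular and essentially of finite type over a field of characteristic zero, and that $X$ has rational singularities. Then $\omega_n$ is the adjoint ideal $\adj(I^n)$. For tame ideals the theorem becomes
$$\core(I)=I\cap\big(\adj(I^d):\adj(I^{d-1})^{\sat}\big).$$
For $\mm$-primary ideals this is the equality $\core(I)=\adj(I^d)$ of [HyS1].

\section{Core of monomial ideals}

Let $S=k[x_1,\ldots,x_d]$, where $k$ is an infinite field and $d\ge2$. Put $\mm=(x_1,\ldots,x_d)$ and $R=S_\mm$. Let $I$ be a nonzero proper monomial ideal of $S$. We call $I$ tame if $IR$ is tame, and the ideals $\omega_n$ will refer to $IR$. Let $e_1,\ldots,e_d$ be the unit vectors and $\one$ their sum.

The Rees algebra $S[It]$ is the semigroup ring of
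$$\Gamma=\{(v,n)\in\mathbb N^{d+1}\mid x^v\in I^n\}.$$
The {\it Newton polyhedron} of $I$ is the convex hull of the exponents of the monomials in $I$. Each facet $F$ is given by an inequality $w\cdot v\ge c$ with $0\ne w\in\mathbb N^d$, and $F$ is bounded exactly when all $w_i$ are positive. Let $G_F$ be the group generated by the vectors $(v,1)$, where $x^v$ is a minimal generator of $I$ with $v\in F$, and by the vectors $(e_i,0)$ with $w_i=0$. Put $\Gamma_F=\Gamma+G_F$. For $n\ge1$ define
$$Q_F(n)=\operatorname{span}_k\{x^v\mid -(v+\one,n)\notin\Gamma_F\}.$$
This is an ideal of $S$, because $\Gamma$ contains every $(e_i,0)$.

The semigroup $\Gamma_F$ lies in the half-space $w\cdot v\ge nc$. Consequently
\begin{equation}\label{howald}
w\cdot(v+\one)>nc\quad\Longrightarrow\quad x^v\in Q_F(n).
\end{equation}
The converse holds if $\Gamma_F$ contains all lattice points of the half-space, in which case we call $F$ {\it full}. The inequality in (\ref{howald}) is Howald's condition. In general, $Q_F(n)$ also records the gaps of $\Gamma_F$.

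\begin{Proposition}\label{omega}
For $n\ge1$ we have
$$\omega_n=\bigcap_FQ_F(n)R,\qquad \omega_n^{\sat}=\bigcap_{F\ \mathrm{unbounded}}Q_F(n)R.$$
\end{Proposition}

\begin{proof}
Let $\mathfrak M$ be the graded maximal ideal of $S[It]$. Since $S[It]$ vanishes in $t$-degree $-n$, we have
$$H^d_\mm(C_n)=H^{d+1}_{\mathfrak M}(S[It])_{-n}.$$
The Matlis dual of the inclusion $\omega_n\subseteq R$ is therefore a surjection $H^d_\mm(R)\to H^{d+1}_{\mathfrak M}(S[It])_{-n}$. It preserves the $\mathbb Z^d$-grading, as one sees from the \v Cech complexes on monomials. The ideal $\omega_n$ is the annihilator of its kernel, and $H^d_\mm(R)$ has the basis $x^{-v-\one}$, $v\in\mathbb N^d$. Hence $\omega_n$ is a monomial ideal, and
$$x^v\in\omega_n\iff H^{d+1}_{\mathfrak M}(k[\Gamma])_{-(v+\one,n)}\ne0.$$

The top local cohomology module of $k[\Gamma]$ is the quotient of $k[\mathbb Z^{d+1}]$ by the sum of the localizations of $k[\Gamma]$ along the facets of the cone $\mathbb R_+\Gamma$; see [BH, Theorem 6.2.5], and also [GW], [TH]. One facet is $\mathbb R_+^d\times\{0\}$, and its localization is zero in negative $t$-degrees. The other localizations are the rings $k[\Gamma_F]$. This proves the first formula.

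If $w_i>0$, then $Q_F(n)$ contains a power of $x_i$ by (\ref{howald}). If $w_i=0$, then $Q_F(n):x_i=Q_F(n)$. So $Q_F(n)$ is the unit ideal or is primary to $(x_i\mid w_i>0)$. The second formula follows.
\end{proof}

The next theorem concerns the core in the polynomial ring, where all reductions are allowed, homogeneous or not.

\begin{Theorem}\label{monomial}
Let $I\subset S$ be a tame monomial ideal. Assume that $\operatorname{char}k=0$ or that $I$ is generated in one degree. Put
$$W=\bigcap_{F\ \mathrm{unbounded}}Q_F(d-1).$$
Then
$$\core(I)=I\cap\bigcap_{F\ \mathrm{bounded}}\big(Q_F(d):W\big).$$
\end{Theorem}

\begin{proof}
Call the right-hand side $E$. By Lemma \ref{dual} we have $I\omega_{d-1}^{\sat}\subseteq\omega_d^{\sat}$. So Theorem \ref{main} and Proposition \ref{omega} give $ER=\core(IR)$. Moreover $E=S\cap ER$, because $E$ is monomial.

We claim that $I_P$ has no proper reduction for any prime $P\ne\mm$ of $S$. This means that its minimal number of generators equals its analytic spread. Let $P^*\subsetneq\mm$ be generated by the variables in $P$. Let $I'$ be obtained from $I$ by setting the other variables equal to $1$, viewed in the ring $k[x_i\mid x_i\in P]$ localized at the origin. Both $I_P$ and $I_{P^*}$ are extended from $I'$ along flat local maps, which preserve the two numbers. The claim now follows from Lemma \ref{vanishing}(ii) applied to $P^*R$.

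If $J$ is a reduction of $I$, then $ER\subseteq JR$, and $J_P=I_P$ for $P\ne\mm$. Hence $E\subseteq J$. Conversely, let $J'$ be a reduction of $IR$. By Lemma \ref{vanishing}(ii), $IR/J'$ has finite length. So $I\cap J'$ localizes to $J'$ at $\mm$ and to $I_P$ at all other primes, and it is a reduction of $I$. Therefore $\core(I)\subseteq S\cap\core(IR)=E$.
\end{proof}

The following two ideals fail $G_3$ at the prime $(x,y)$. The first shows that the core of an ideal generated in one degree can differ from its {\it graded core}, the intersection of its homogeneous reductions.

\begin{Example}\label{graded}
Let $I\subset k[x,y,z]$ be generated by
$$f_1=x^3z,\quad f_2=y^3z,\quad f_3=xy^2z,\quad f_4=x^2y^2.$$
Its fiber ring is $k[T_1,\ldots,T_4]/(T_3^3-T_1T_2^2)$. We show that $z^2f_4$ lies in the graded core but not in the core.

Let $J\ne I$ be a homogeneous reduction. Then $J_4$ is the kernel of a linear form $f_i\mapsto\lambda_i$ on $I_4$ with $\lambda_3^3\ne\lambda_1\lambda_2^2$. So $I/J$ is cyclic, with a generator $\epsilon$ such that $f_i$ maps to $\lambda_i\epsilon$. The relations $y^2f_1=x^2f_3$, $xf_2=yf_3$ and $zf_4=xf_3$ show that $\epsilon$ is killed by
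$$\lambda_1y^2-\lambda_3x^2,\qquad\lambda_2x-\lambda_3y,\qquad\lambda_4z-\lambda_3x.$$
The first two forms have nonzero resultant, so $(x,y)^2\epsilon=0$. If $\lambda_4\ne0$, the third gives $z^2\epsilon=0$. If $\lambda_4=0$, then $f_4\in J$. In both cases $z^2f_4\in J$.

On the other hand, $J'=(f_1,f_2,f_4-zf_3)$ is a reduction, since $f_3^3=f_1f_2^2$. We have $J':xy^2=(x^2z,yz,x-z^2)$. The substitution $x=z^2$, $y=0$ sends this ideal to $(z^5)$ and sends $xz^2$ to $z^4$. Hence $z^2f_4\notin J'$.
\end{Example}

The second example shows that the core need not be a finite intersection of reductions, even in a regular local ring.

\begin{Example}\label{infinite}
Let $R=k[x,y,z]_{(x,y,z)}$, and let $I$ be generated by
$$f_1=x^4z,\quad f_2=y^4z,\quad f_3=x^2y^3z,\quad f_4=x^3y^3.$$
It suffices to show that every reduction contains $z^mf_4$ for large $m$, whereas $\core(I)$ contains no $z^mf_4$.

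Give $x,y,z$ the weights $1,1,2$. Then $f_1,f_2,f_4$ have weight $6$ and are algebraically independent, while $f_3$ has weight $7$. So $F(I)$ maps onto the polynomial ring $k[f_1,f_2,f_4]$, and the kernel in degree one is spanned by $f_3$. The image of a reduction $J$ must contain all linear forms of this polynomial ring. Thus $I=J+(f_3)$, and there are $\lambda_i\in R$ with $f_i-\lambda_if_3\in J$.

From $x^2f_3=y^3f_1$, $yf_3=x^2f_2$ and $xf_3=zf_4$ we see that $J:I$ contains
$$x^2-\lambda_1y^3,\qquad y-\lambda_2x^2,\qquad x-\lambda_4z.$$
The first two elements generate $(x^2,y)$. If $\lambda_4\notin(x,y)$, then $J:I$ contains a power of $z$. If $\lambda_4\in(x,y)$, then $x\in J:I$, and so $zf_4=xf_3\in J$. This proves the first assertion.

Since $f_3^2=y^2f_1f_2$, each ideal $J_n=(f_1,f_2,f_4-z^nf_3)$ is a reduction. We have $J_n:x^2y^3=(x^2z,yz,x-z^{n+1})$. Substituting $x=z^{n+1}$ and $y=0$, we find that $z^mf_4\in J_n$ forces $m\ge n+2$. This proves the second assertion.
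\end{Example}

\section{Core of lex-segment ideals}

We keep the notation of Section 2 and order monomials lexicographically with $x_1>\cdots>x_d$. A monomial ideal is a {\it lex-segment ideal} if, together with any monomial, it contains all larger monomials of the same degree. Residual properties of these ideals were established in [FMPU]. The property that we need can be checked directly.

\begin{Lemma}\label{lextame}
Every nonzero proper lex-segment ideal $L$ is tame.
\end{Lemma}

\begin{proof}
Let $\delta$ be the largest degree of a minimal generator of $L$, and let $x^p$ be the smallest monomial in $L_\delta$. Put
$$b_i=x_1^{p_1}\cdots x_i^{p_i}\cdot x_i\quad(i<d),\qquad b_d=x^p,$$
and $H=(b_1,\ldots,b_d)$. By the definition of the order, $H_\delta=L_\delta$. Each $b_i$ has degree at most $\delta$ or is a multiple of $b_d$. So $H$ and $L$ agree in all degrees at least $\delta$, and they have the same saturation. We have $\bb_i:b_{i+1}=(x_1,\ldots,x_i)$, which gives (T2).

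For (T1), let $f$ be a monomial in $H^n$ but not in $\bb_iH^{n-1}$. Then $f=hb_{j_1}\cdots b_{j_n}$ with all indices greater than $i$. Since $x_lb_j\in(b_l)$ for $l<j$, the monomial $h$ does not involve $x_1,\ldots,x_i$. Thus $fb_{i+1}$ has degree exactly $(n+1)p_l$ in $x_l$ for every $l\le i$. But a product of $n+1$ generators whose least index is $l\le i$ has larger degree in $x_l$. Hence $fb_{i+1}\notin\bb_iH^n$.
\end{proof}

In characteristic zero, Theorem \ref{monomial} therefore computes the core of every lex-segment ideal. Here is a case with generators in two degrees.

\begin{Example}
Let $L=(x^2,xy,xz^2,y^3)\subset k[x,y,z]$ with $\operatorname{char}k=0$. Apart from the coordinate planes, the only unbounded facet is given by $3v_1+v_2\ge3$. The bounded facets are given by
$$2v_1+2v_2+v_3\ge4,\qquad4v_1+2v_2+v_3\ge6.$$
These three facets are full. We get $W=(x,y^3)$, and $\core(L)$ is spanned by the monomials $x^{v_1}y^{v_2}z^{v_3}\in L$ with
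$$2v_1+2v_2+v_3\ge6,\qquad4v_1+2v_2+v_3\ge8.$$
Hence $\core(L)=(x,y,z^2)L$.
\end{Example}

We can now prove Conjecture \ref{conj}, with no restriction on the characteristic.

\begin{Theorem}\label{lex}
Let $k$ be an infinite field, and let $L\subset k[x_1,\ldots,x_d]$ be a lex-segment ideal of height $g\ge2$ generated in degree $\delta\ge2$. Then
$$\core(L)=L\,\mm^{d(\delta-2)+g-\delta+1}.$$
\end{Theorem}

\begin{proof}
The radical of $L$ is $(x_1,\ldots,x_g)$. So $L$ contains $x_g^\delta$, and therefore it contains $x_i\mm^{\delta-1}$ for all $i<g$.

In particular, $x_1^{\delta-1}x_j\in L$ for every $j$. Hence the Newton polyhedron has exactly one bounded facet $F_0$, given by $v_1+\cdots+v_d\ge\delta$. The group $G_{F_0}$ contains $(\delta e_1,1)$ and all $(e_j-e_1,0)$. Since $(e_1,0)\in\Gamma$, the facet $F_0$ is full, and $Q_{F_0}(d)=\mm^{d\delta-d+1}$. Let $\alpha$ be the least degree of a monomial in $W$. By Lemma \ref{lextame} and Theorem \ref{monomial},
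$$\core(L)=L\cap(\mm^{d\delta-d+1}:W)=L\cap\mm^{d\delta-d+1-\alpha}.$$
We will show that $\alpha=d-g$.

Let $F$ be an unbounded facet, given by $w\cdot v\ge c$, and choose $j$ with $w_j=0$. For $i<g$ we have $x_ix_j^{\delta-1}\in L$, so $w_i\ge c$. This includes $i=1$, because $g\ge2$. If $c>0$, then $x_g^\delta\in L$ gives $w_g>0$, and
$$w\cdot\big((d-g)e_1+\one\big)\ge(d-g)c+(g-1)c+w_g>(d-1)c.$$
If $c=0$, the left-hand side is positive and again exceeds $(d-1)c$. By (\ref{howald}) we get $x_1^{d-g}\in W$. Thus $\alpha\le d-g$.

For the opposite inequality we may assume that $g<d$. Setting $x_{g+1},\ldots,x_d$ equal to $1$ turns $L$ into $(x_1,\ldots,x_{g-1},x_g^q)$ for some $q\ge1$. Therefore
$$q(v_1+\cdots+v_{g-1})+v_g\ge q$$
defines an unbounded facet $F$. Its group $G_F$ contains $(e_j,0)$ for $j>g$. Hence it also contains $(qe_g,1)$ and $(e_i,1)$ for $i<g$.

Let $x^v$ have degree less than $d-g$. Then $\sum_{i\le g}(v_i+1)\le d-1$, so there are integers $n_i\ge v_i+1$ with $n_1+\cdots+n_g=d-1$. The vector
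$$-(v+\one,d-1)+\sum_{i<g}n_i(e_i,1)+n_g(qe_g,1)$$
has last coordinate zero, and its first $g$ coordinates are nonnegative. So it lies in $\Gamma_F$. It follows that $-(v+\one,d-1)\in\Gamma_F$, that is, $x^v\notin Q_F(d-1)$. Thus $\alpha\ge d-g$.

We conclude that $\core(L)=L\cap\mm^{d(\delta-2)+g+1}$. The exponent exceeds $\delta$ by $(d-1)(\delta-2)+g-1>0$, and $L$ is generated in degree $\delta$. So this intersection equals $L\,\mm^{d(\delta-2)+g-\delta+1}$.
\end{proof}

\section*{References}

\noindent [AN] M. Artin and M. Nagata, Residual intersections in Cohen-Macaulay rings, J. Math. Kyoto Univ. 12 (1972), 307--323.\par
\noindent [BH] W. Bruns and J. Herzog, Cohen-Macaulay rings, Cambridge Univ. Press, 1993.\par
\noindent [CPU] A. Corso, C. Polini and B. Ulrich, The structure of the core of ideals, Math. Ann. 321 (2001), 89--105.\par
\noindent [FMPU] L. Fouli, J. Monta\~no, C. Polini and B. Ulrich, The core of monomial ideals, Algebra Number Theory 19 (2025).\par
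\noindent [FPU] L. Fouli, C. Polini and B. Ulrich, The core of ideals in arbitrary characteristic, Michigan Math. J. 57 (2008), 305--319.\par
\noindent [GW] S. Goto and K. Watanabe, On graded rings II, Tokyo J. Math. 1 (1978), 237--261.\par
\noindent [Ho] J. Howald, Multiplier ideals of monomial ideals, Trans. Amer. Math. Soc. 353 (2001), 2665--2671.\par
\noindent [Hu] C. Huneke, The theory of d-sequences and powers of ideals, Adv. Math. 46 (1982), 249--279.\par
\noindent [HuS] C. Huneke and I. Swanson, Cores of ideals in 2-dimensional regular local rings, Michigan Math. J. 42 (1995), 193--208.\par
\noindent [HuT] C. Huneke and N. V. Trung, On the core of ideals, Compositio Math. 141 (2005), 1--18; arXiv:math/0405213.\par
\noindent [HyS1] E. Hyry and K. E. Smith, On a non-vanishing conjecture of Kawamata and the core of an ideal, Amer. J. Math. 125 (2003), 1349--1410.\par
\noindent [HyS2] E. Hyry and K. E. Smith, Core versus graded core, and global sections of line bundles, Trans. Amer. Math. Soc. 356 (2004), 3143--3166.\par
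\noindent [L] J. Lipman, Adjoints of ideals in regular local rings, Math. Res. Lett. 1 (1994), 739--755.\par
\noindent [LT] J. Lipman and B. Teissier, Pseudo-rational local rings and a theorem of Brian\c con-Skoda about integral closures of ideals, Michigan Math. J. 28 (1981), 97--116.\par
\noindent [PU] C. Polini and B. Ulrich, A formula for the core of an ideal, Math. Ann. 331 (2005), 487--503.\par
\noindent [PUV] C. Polini, B. Ulrich and M. Vitulli, The core of zero-dimensional monomial ideals, Adv. Math. 211 (2007), 72--93.\par
\noindent [RS] D. Rees and J. Sally, General elements and joint reductions, Michigan Math. J. 35 (1988), 241--254.\par
\noindent [S] B. Smith, A formula for the core of certain strongly stable ideals, J. Algebra 347 (2011), 40--52.\par
\noindent [TH] N. V. Trung and L. T. Hoa, Affine semigroups and Cohen-Macaulay rings generated by monomials, Trans. Amer. Math. Soc. 298 (1986), 145--167.\par
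\noindent [U] B. Ulrich, Artin-Nagata properties and reductions of ideals, Contemp. Math. 159 (1994), 373--400.\par

\end{document}
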